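\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\as}{\alpha_{\mathrm S}}
\newcommand{\ep}{\epsilon}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\T}{\mathbf T}
\newcommand{\Tin}{\mathbf T_{\rm in}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\sk}{\mathsf k}
\newcommand{\skb}{\bar{\mathsf k}}
\newcommand{\spp}{\mathsf p}
\newcommand{\Res}{\mathop{\rm Res}}

\title{Space-like collinear factorization violation\\ at arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the part of the one-loop QCD splitting matrix that violates strict
collinear factorization when an incoming parton becomes collinear to any number
of outgoing partons. The result is valid in full colour, for all flavours and
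helicities, and to all orders in the dimensional regulator. It is a transverse
integral of products of on-shell tree amplitudes. We evaluate its finite part as
a sum of residues, which collapses to a sum of simple logarithms for any number
of equal-helicity gluons. The same tree-level object fixes how the two-loop
poles depend on the non-collinear momenta. Under one stated assumption it fixes
that dependence in the finite terms too. In squared one-loop amplitudes the
violation is proportional to the helicity of the parent parton. It cancels in
unpolarized pure QCD at every multiplicity, but it is non-zero for three
collinear partons if the hard process selects a helicity.
\end{abstract}

\section{Introduction}

When $m$ external partons of a QCD amplitude become collinear, the singular part
of the amplitude is a splitting matrix acting on an amplitude with fewer legs.
At tree level this matrix is known for two~\cite{AP}, three and
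four~\cite{CG,DFM} partons, and it can be generated recursively for any $m$. For
time-like (TL) splittings the one-loop corrections are known for
$m=2$~\cite{BDDK} and $m=3$~\cite{triple}, and the two-parton case has reached
three loops~\cite{Guan}. The TL splitting matrix involves only the collinear
partons, a property called strict factorization.

Catani, de Florian and Rodrigo~\cite{CdFR,proc} showed that loop corrections
spoil this property in the space-like (SL) region, where one of the collinear
partons is incoming (see also Ref.~\cite{FSS}). They obtained the one-loop
violation exactly for $m=2$. For $m\ge3$ they obtained its infrared (IR) pole
and the leading two-loop pole of the three-parton colour correlations. The
one-loop finite part for $m\ge3$ was left open.

Most later progress concerns $m=2$. The violation was traced to Glauber
exchange in Ref.~\cite{SYZ}. At two loops it was computed in the soft
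limit~\cite{DHYZ}, in ${\cal N}=4$ super Yang--Mills theory~\cite{Henn} and in
QCD~\cite{BFY}. These results have been explained in terms of generalized Wilson
lines and a soft--Glauber region~\cite{BHNS1,Barcaro,Chen,BHNS2}.
Reference~\cite{BHNS2} notes that its method extends to more partons, but does
not carry out the extension. Limits with several collinear directions, and
combined soft and collinear limits, are studied in Refs.~\cite{CDR,DVZ}. The
two-loop violation for $m=2$ cancels in squared amplitudes. This leaves one-loop
amplitudes with two unresolved partons as a possible source of violation at
third order in QCD~\cite{BFY,CDR}.

Here we determine the complete one-loop violation for every $m$. The general
formula is Eq.~(\ref{main}) and its finite part is Eq.~(\ref{residues}).
Explicit cases are given in Eqs.~(\ref{mhvG}) and (\ref{G3}). We then derive
the consequences for two-loop amplitudes and for squared amplitudes. Our
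starting point is the Wilson-line form of the one-loop splitting
matrix~\cite{BHNS1,BHNS2}. The tools are light-front perturbation theory in an
external field~\cite{BKS}, a contour integration of the kind used in loop--tree
duality~\cite{LTD}, and Mastrolia's evaluation of cuts by Stokes'
theorem~\cite{Mastrolia}.

\section{Generalized collinear factorization at one loop}
\label{sec:one}

All partons are massless, and all momenta and colour charges $\T_i$ are taken as
outgoing. The collinear set is $C=\{1,\dots,m\}$. Parton 1 is incoming and the
partons in $O=\{2,\dots,m\}$ are outgoing. With an auxiliary light-like vector
$n$ we write $p^+=n\cdot p$ and $p^2=2p^+p^--\bp^2$, and we choose $\bp_1=0$.
For $S\subseteq C$ we set $p_S=\sum_{i\in S}p_i$ and $\T_S=\sum_{i\in S}\T_i$.
The parent parton $P$ enters the hard process, as it does in initial-state
radiation. Hence, for non-empty $S$,
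\begin{equation}
\label{signs}
p_S^+>0,\quad p_S^2\ge0\quad(S\subseteq O),\qquad\qquad
p_S^+<0,\quad p_S^2\le0\quad(1\in S).
\end{equation}
The collinear momenta are otherwise generic. The generalized factorization
formula~\cite{CdFR} is
$|{\cal M}\rangle\simeq\Sp\,|\overline{\cal M}\rangle$, where
$\Sp=\Sp^{(0)}+\Sp^{(1)}+\dots$ is expanded in loops and $\overline{\cal M}$ is
the reduced amplitude. We work in $d=4-2\ep$ dimensions and abbreviate
\begin{equation}
\int_k\equiv(\mu^2e^{\gamma_E})^\ep\int\frac{d^{2-2\ep}\bk}{\pi^{1-\ep}},
\qquad
c_\Gamma=e^{\gamma_E\ep}\,\frac{\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)} .
\end{equation}

Our main result is that, for any $m$ and to all orders in $\ep$,
\begin{equation}
\label{main}
\boxed{\;
\begin{gathered}
\Sp^{(1)}=\Sp^{(1)}_{\rm DIS}+i\as\,\Tin^a\,\cG^a,\qquad
\cG^a=\int_k\frac{\cI^a(\bk)}{\bk^2},\\
\cI^a(\bk)=\sum_{\emptyset\ne S\subseteq O}
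V_S^a(q_S)\;\Sp^{(0)}(q_S,\,C\setminus S).
\end{gathered}\;}
\end{equation}
Here $\Tin$ is the total charge of the incoming non-collinear partons.
$\Sp^{(1)}_{\rm DIS}$ is the strictly factorized matrix that applies when there
are none, as in deep-inelastic scattering (DIS). In the term labelled by $S$, the
partons of $S$ are replaced by one on-shell parton with
\begin{equation}
q_S^+=p_S^+,\qquad \mathbf q_S=\bp_S-\bk,\qquad q_S^2=0 ,
\end{equation}
whose flavour, colour and spin are summed over. The factor $V_S^a$ is the tree
amplitude for this parton to turn into $S$ by absorbing a gluon of colour $a$
and polarization $n^\mu$. It is normalized so that $V^a_{\{i\}}=\T_i^a$. This is
the tree-level impact factor of high-energy scattering, given for up to four
partons in Ref.~\cite{DFM}. Thus $\cG^a$ contains only gauge-invariant tree
amplitudes, and no diagram with a closed quark loop contributes to it.

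To derive Eq.~(\ref{main}), we recall the operator form of
$\Sp^{(1)}$~\cite{BHNS1,BHNS2}. The hard region of the loop momentum gives
$\Sp^{(0)}|\overline{\cal M}^{(1)}\rangle$, and soft regions are scaleless. The
collinear region is the one-loop matrix element of the parent field multiplied
by one Wilson line along $n$ for each non-collinear parton $j$. A gluon that
leaves line $j$ with momentum $k$ carries the factor
\begin{equation}
\frac{g\,\T_j^a\,n^\mu}{k^++i0\,\sigma_j},\qquad
\sigma_j=+1\ \ (j\ \text{outgoing}),\qquad \sigma_j=-1\ \ (j\ \text{incoming}).
\end{equation}
There is no separate Glauber region at this order. Near $k^+=0$ the only
singularity in $k^+$ is the single pole from line $j$, so the contour can be
deformed into the collinear region in the direction set by $\sigma_j$. None of
this depends on $m$. If all $\sigma_j=+1$, colour conservation merges the lines
into one, and the matrix element is $\Sp^{(1)}_{\rm DIS}$.

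Now reverse $\sigma_j$ for an incoming parton. By Eq.~(\ref{signs}) no partial
sum $p_S^+$ vanishes, so only eikonal propagators inside the loop are affected.
Any two of them differ by such a partial sum and cannot vanish together. (The
exception is a bare gluon joining two Wilson lines, which is zero in Feynman
gauge because $n^2=0$.) The change in the matrix element is therefore the sum
over all single replacements
\begin{equation}
\frac1{k^++i0}\;\longrightarrow\;\frac1{k^+-i0}-\frac1{k^++i0}
=2\pi i\,\delta(k^+).
\end{equation}
Each replacement opens the loop and detaches the outer part of line $j$, which
becomes an infinite Wilson line. The resulting diagrams are in one-to-one
correspondence with the connected tree diagrams for the original operator in the
presence of this infinite line. Their sum is an on-shell tree amplitude, so it
is gauge independent.

We evaluate this sum in the gauge $A^+=0$. The gauge can be reached because
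every tree current that contains an external parton has non-zero plus momentum.
The only other current is the bare field of the infinite line. It is
proportional to $n^\mu\delta(k^+)/k^2$ and already satisfies the gauge
condition. In this gauge the semi-infinite lines drop out, and the infinite line
acts only as the source of this external field.

After the non-dynamical field components are eliminated, the Feynman rules take
the following form~\cite{BKS}. Physical partons propagate with $1/(p^2+i0)$.
Cubic vertices are linear in the relative transverse momentum. Quartic vertices,
which include the instantaneous exchanges, depend only on plus momenta. No
vertex depends on minus momenta. The external field enters only through the
covariant derivative in the kinetic terms, and so it couples eikonally to quarks
and gluons alike.

A diagram for $\Sp^{(0)}$ is a tree rooted at the hard vertex. Each of its
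lines, external or internal, is labelled by the set $R\subseteq C$ of partons
whose momentum $p_R$ it carries. Attaching the external field to line $R$
multiplies the diagram by
\begin{equation}
\label{insertion}
\frac{2p_R^+\,\T_R^a}{(p_R-k)^2+i0}
\end{equation}
and shifts by $-k$ the momenta of all lines between $R$ and the root. Let
${\cal T}^a(k)$ be the sum over all diagrams and all attachments. Including the
gluon propagator, and using $k^2=-\bk^2$ at $k^+=0$, we have
\begin{equation}
\label{cut}
\Sp^{(1)}-\Sp^{(1)}_{\rm DIS}
=g^2\,\Tin^a\int\!\frac{d^dk}{(2\pi)^d}\,\frac{-i}{k^2}\,2\pi i\,\delta(k^+)\,
{\cal T}^a(k)
=-\as\Tin^a\int_k\frac1{\bk^2}\int\frac{dk^-}{2\pi}\,{\cal T}^a(k).
\end{equation}

The attachment to the root line $R=C$ depends on $k$ only through
Eq.~(\ref{insertion}). Its $k^-$ integral is independent of $\bk$, so it leaves
the scaleless integral $\int_k1/\bk^2=0$. We drop it from ${\cal T}^a$. Every
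other term has at least two propagators that depend on $k^-$, and the contour
can be closed at infinity. By Eq.~(\ref{signs}), lines $S\subseteq O$ have their
poles in the upper half-plane, and lines containing parton 1 have theirs in the
lower one.

At the pole of line $S$ the momentum $p_S-k$ equals $q_S$, and the diagrams
separate at that line. The parts on the side of the root sum to
$\Sp^{(0)}(q_S,C\setminus S)$, and the remaining parts sum to $2p_S^+V_S^a$.
Thus
\begin{equation}
\label{pole}
{\cal T}^a\simeq
\frac{2p_S^+\,V_S^a\;\Sp^{(0)}(q_S,C\setminus S)}{(p_S-k)^2+i0},
\qquad\qquad
\int\frac{dk^-}{2\pi}\,{\cal T}^a=-i\,\cI^a(\bk),
\end{equation}
where we closed the contour in the upper half-plane. Inserting this into
Eq.~(\ref{cut}) gives Eq.~(\ref{main}).

For $m=2$ one has $\Sp^{(0)}\propto p_2^i/\bp_2^2$, and the integral is a
massless bubble:
\begin{equation}
\label{two}
\cG^a=-\frac{c_\Gamma}{\ep}\left(\frac{\mu^2}{\bp_2^2}\right)^{\!\ep}
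\T_2^a\,\Sp^{(0)} .
\end{equation}
This is the known two-parton result~\cite{CdFR,SYZ,BHNS2}.

\section{Infrared pole and finite part}
\label{sec:fin}

For every $m$ the integral in Eq.~(\ref{main}) has only a single pole:
\begin{equation}
\label{split}
\cG^a=-\frac1\ep\,\T_O^a\,\Sp^{(0)}+\cG^a_{\rm fin}+{\cal O}(\ep),\qquad
\cG^a_{\rm fin}=\int\frac{d^2\bk}{\pi\bk^2}
\Big[\cI^a(\bk)-\Theta(\mu^2-\bk^2)\,\T_O^a\,\Sp^{(0)}\Big].
\end{equation}
The pole agrees with Refs.~\cite{CdFR,proc}. To establish Eq.~(\ref{split}) we
locate the singularities of the integrand.

In the term labelled by $S$, the denominators that depend on $\bk$ are
$(q_S+r)^2$. Here $r=p_R$ with $R\subseteq C\setminus S$, or $r=-p_R$ with
$R\subseteq S$. The case $R=S$ is the gluon propagator. Completing the square,
\begin{equation}
\label{den}
\begin{gathered}
(q_S+r)^2=\frac{r^+}{p_S^+}\,D_R,\qquad D_R=(\bk-\mathbf a_R)^2+M_R^2,\\
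\mathbf a_R=\bp_S-\frac{p_S^+}{r^+}\,\mathbf r,\qquad
M_R^2=\frac{p_S^+\,(p_S^++r^+)}{(r^+)^2}\;r^2 .
\end{gathered}
\end{equation}
Equation~(\ref{signs}) gives $M_R^2\ge0$ in all cases, so no $i0$ prescription
is needed. For generic momenta the centres $\mathbf a_R$ are distinct.

The mass $M_R$ vanishes only if $R$ is a single parton or $R=S$. For a single
parton $R\ne S$, the adjacent cubic vertex vanishes linearly at
$\bk=\mathbf a_R$, and the singularity is integrable. For $R=S$ the singular
point is $\bk=0$, and there $V_S^a$ vanishes whenever $|S|\ge2$. Indeed, at
$\bk=0$ no vertex is modified by the shift, and
\begin{equation}
\frac{2p_R^+}{p_R^2\,(p_R-k)^2}
=\frac1{k^-}\left[\frac1{(p_R-k)^2}-\frac1{p_R^2}\right].
\end{equation}
By colour conservation at each vertex, the sum over attachments then telescopes
to a term with no pole at $(p_S-k)^2=0$. Only the sets $S=\{i\}$ remain, so that
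$\cI^a(0)=\T^a_O\Sp^{(0)}$.

Finally, consider a diagram for $V_S^a\,\Sp^{(0)}$ with $t$ propagators that
depend on $\bk$. It has $t\ge1$, and $t$ vertices lie on the shifted path. Its
numerator therefore has degree at most $t$ in $\bk$, and
$\cI^a={\cal O}(1/|\bk|)$ at infinity. The only divergence is the one at
$\bk=0$, which proves Eq.~(\ref{split}).

The finite part can be integrated once and for all. Write $\sk=k_x+ik_y$, and
similarly for other transverse vectors. Let $F_S^a(\sk,\skb)$ be the term $S$ of
$\cI^a/\bk^2$, with four-dimensional states. At fixed $\skb$ each
$D_R=(\sk-\mathsf a_R)(\skb-\bar{\mathsf a}_R)+M_R^2$ is linear in $\sk$. Define
\begin{equation}
\rho^a_{S,R}(\skb)=\Res_{\sk=\kappa_R}F_S^a(\sk,\skb),\qquad
\kappa_R=\mathsf a_R-\frac{M_R^2}{\skb-\bar{\mathsf a}_R}.
\end{equation}
Then
\begin{equation}
\label{residues}
\boxed{\;
\cG^a_{\rm fin}=-\sum_{S}\sum_R{\sum_u}'\,\Res_{\skb=\bar u}
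\left[\rho^a_{S,R}(\skb)\,\ln\frac{D_R(u,\skb)}{\mu^2}\right].\;}
\end{equation}
Here $\bar u$ runs over the poles of the rational function $\rho^a_{S,R}$, and
$u$ is its complex conjugate. The prime omits the point $u=0$ for $R=S$.

To prove this, note that $F_S$ vanishes as $\sk\to\infty$ at fixed $\skb$.
Partial fractions give
\begin{equation}
F_S=\sum_R\frac{\rho_{S,R}}{\sk-\kappa_R}=\frac{\partial H}{\partial\sk},
\qquad H=\sum_R\rho_{S,R}(\skb)\,\ln\frac{D_R}{\mu^2}.
\end{equation}
Since $D_R\ge0$ on the real plane, $H$ is single valued. We apply Stokes'
theorem to the plane with small discs removed around the singular points. The
degree bound gives $\rho_{S,R}={\cal O}(1/\skb)$ and
$\sum_R\rho_{S,R}={\cal O}(1/\skb^2)$. Hence $H={\cal O}(\ln|\sk|/|\sk|^2)$, and
the circle at infinity does not contribute.

A small circle around $u$ contributes minus the residue in
Eq.~(\ref{residues}), provided that $D_R(u,\bar u)\ne0$. If $D_R$ vanishes at
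$u$, the numerator zeros found above remove the pole of $\rho_{S,R}$, except for
$R=S=\{i\}$ and $u=0$. In that case a circle of radius $\delta$ contributes
$-\T_i^a\Sp^{(0)}\ln(\delta^2/\mu^2)$, which cancels against the subtraction term
in Eq.~(\ref{split}). This completes the proof. In particular, at every
multiplicity $\cG_{\rm fin}$ contains only algebraic functions and logarithms of
positive arguments.

\subsection*{Any number of equal-helicity gluons}

Let the partons in $O$ be gluons of equal helicity, and let parton 1, a quark or
a gluon, pass its helicity on to the parent. Set $w_i=\spp_i/p_i^+$, and let
$T^a$ be the generators in the representation of parton 1. The Parke--Taylor
formula~\cite{PT,DFM} gives
\begin{equation}
\label{pt}
\Sp^{(0)}={\cal N}K_O,\qquad
K_A=\sum_{\sigma}\omega(\sigma)\,T^{a_{\sigma_1}}\cdots T^{a_{\sigma_s}},\qquad
\omega(\sigma)=\frac1{w_{\sigma_1}(w_{\sigma_2}-w_{\sigma_1})\cdots
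(w_{\sigma_s}-w_{\sigma_{s-1}})} .
\end{equation}
The sum runs over the orderings of $A$, and $K_\emptyset=1$. The factor
${\cal N}$ is $\prod_{i\in O}(1/p_i^+)$ times a function of $g$ and
$p_C^+/p_1^+$. For the opposite gluon helicity, transverse momenta are replaced
by their complex conjugates. In this case we find
\begin{equation}
\label{mhvG}
\boxed{\;
\begin{gathered}
\cG^a=\sum_{\emptyset\ne S\subseteq O}{\cal R}^a_S
\left[-\frac1\ep+\ln\frac{\bp_S^2}{\mu^2}\right]+{\cal O}(\ep),\\
{\cal R}^a_S={\cal N}\sum_{\text{orderings $\sigma$ of }S}\omega(\sigma)\,
\big[T^{a_{\sigma_1}},[\dots,[T^{a_{\sigma_s}},T^a]\dots]\big]\;K_{O\setminus S}.
\end{gathered}\;}
\end{equation}

The derivation uses the Parke--Taylor form of the impact factor~\cite{DFM}. It
vanishes unless $q_S$ is a gluon with the same helicity as those in $S$. In that
case it is $\sk\prod_{i\in S}(1/p_i^+)$ times $K_S$ in the adjoint
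representation, up to couplings. The first factor $w_{\sigma_1}$ is replaced by
$w_{\sigma_1}-w_q$, with $w_q=(\spp_S-\sk)/p_S^+$. Each term of $\cI^a$ is
therefore a rational function of $\sk$ alone. It vanishes at infinity and has
simple poles where $q_S$ is parallel to another parton.

By Eq.~(\ref{pole}), the full sum $\cI^a$ is a $k^-$ integral, so it is singular
only where that contour is pinched. A pinch requires $(q_S+p_R)^2=0$ with
$1\in R$. By Eq.~(\ref{den}) this means $R=\{1\}$ and $\sk=\spp_S$, and all other
poles must cancel in the sum. Near $\sk=\spp_S$, the factor
$\Sp^{(0)}(q_S,C\setminus S)$ behaves as $T^bK_{O\setminus S}/(\spp_S-\sk)$,
where $b$ is the colour of $q_S$. Contracting $T^b$ with the adjoint generators
in $V_S^a$ produces the nested commutator in Eq.~(\ref{mhvG}). Hence
\begin{equation}
\label{mhvI}
\cI^a(\bk)=\sum_S{\cal R}^a_S\,\frac{\spp_S}{\spp_S-\sk}.
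\end{equation}
Each term is a two-parton integrand, so Eqs.~(\ref{two}) and (\ref{split}) give
Eq.~(\ref{mhvG}). Setting $\sk=0$ shows that
$\sum_S{\cal R}_S^a=\T_O^a\Sp^{(0)}$.

This result can be checked for all $m$ without using Wilson lines. For external
gluons, $\cG^a$ is the same in QCD and in ${\cal N}=4$ super Yang--Mills theory.
The planar one-loop MHV amplitude of the latter is the tree amplitude times
$-(\as N_c/4\pi)\sum{\cal F}$. The sum runs over the two-mass-easy box
functions~\cite{BDDK},
\begin{align}
{\cal F}={}&\frac{(-s)^{-\ep}+(-t)^{-\ep}-(-m_1^2)^{-\ep}-(-m_2^2)^{-\ep}}{\ep^2}
+{\rm Li}_2\Big(1-\frac{m_1^2m_2^2}{st}\Big)-\frac12\ln^2\frac st\nonumber\\
&-\sum_{i=1,2}\Big[{\rm Li}_2\Big(1-\frac{m_i^2}s\Big)
+{\rm Li}_2\Big(1-\frac{m_i^2}t\Big)\Big],
\end{align}
where we have set $\mu=1$. Take the colour ordering $(j,L,1,\dots)$, where $L$ is
the set of outgoing collinear gluons between $j$ and 1. We follow the dependence
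on $\sigma_j$ that is not already present in the reduced amplitude. It comes from
boxes whose massless corners are $j$ and a collinear parton $i$.

Let $B$ be the set of partons between $j$ and $i$. Then $m_1^2=p_B^2$ and
$t=p_{B\cup i}^2$ are small, while $s=(p_j+p_B)^2$ and
$m_2^2=(p_j+p_{B\cup i})^2$ are large. With
$\lambda=\ln(-m_2^2-i0)-\ln(-s-i0)$, the collinear limit is
\begin{equation}
{\cal F}\to\lambda\Big[\frac1\ep-\ln(-t)\Big]-{\rm Li}_2(1-e^\lambda)
+{\rm Li}_2\Big(1-e^\lambda\,\frac{m_1^2}t\Big)+\dots,\qquad
e^\lambda=\frac{p^+_{B\cup i}}{p_B^+},
\end{equation}
up to terms independent of $j$. The quantity $\lambda$ is real unless $i=1$ and
$B=L$, in which case ${\rm Im}\,\lambda=\pi\sigma_j$. Making $j$ incoming shifts
$\lambda$ by $-2\pi i$ in this one box. The box then changes by
$-2\pi i\,(1/\ep-\ln\Lambda)$, where
\begin{equation}
\Lambda=-t\,\frac{1-e^\lambda m_1^2/t}{1-e^\lambda}
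=\frac{p_L^2\,p^+_{L\cup1}-p_{L\cup1}^2\,p_L^+}{p_L^+-p^+_{L\cup1}}=\bp_L^2 .
\end{equation}
The amplitude changes by $(i\as N_c/2)(1/\ep-\ln\bp_L^2)$ times the tree. This
agrees with Eqs.~(\ref{main}) and (\ref{mhvG}), since in this ordering only $S=L$
survives at leading colour, with colour factor $-N_c/2$.

\subsection*{Three partons with mixed helicities}

As a second example, let an incoming quark 1 emit a quark 2 of the same flavour
and a quark 3 of a different flavour. The parent is the antiquark of the second
flavour. Define
\begin{equation}
\xi=-\frac{p_2^+}{p_1^+},\quad z=-\frac{p_3^+}{p_1^++p_2^+},\quad
\varrho=\frac{z(1-z)}\xi,\quad \mathsf l=\spp_3+z\,\spp_2,\quad
\Delta=|\mathsf l|^2+\varrho\,|\spp_2|^2 .
\end{equation}
In the gauge $A^+=0$ there is one tree diagram, with colour factor
${\cal C}=T^c\otimes T^c$. The two transverse polarizations of the exchanged
gluon and its instantaneous term give
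\begin{equation}
\label{psi}
\Sp^{(0)}={\cal N}'\,{\cal C}\,\psi,\qquad
\psi=\frac{A\,\tau+B\,\bar\tau-2z(1-z)}{\Delta},\qquad
\tau=\frac{\mathsf l}{\spp_2}.
\end{equation}
Here $|{\cal N}'|$ depends only on $g$, $\xi$ and $z$. For one helicity of the
parent, which we label $h=+1$, the two helicities of parton 1 give
\begin{equation}
\label{AB}
(A,B)=(1-z,\,-\xi z)\qquad\text{and}\qquad(A,B)=(\xi(1-z),\,-z).
\end{equation}
For $h=-1$, $A$ and $B$ are interchanged.

Flavour conservation gives $V_{\{2,3\}}=0$, so only $S=\{2\}$ and $S=\{3\}$
contribute. Let $\Delta_i$ denote $\Delta$ after the shift $\spp_i\to\spp_i-\sk$.
The residue calculation above gives, up to ${\cal O}(\ep)$,
\begin{equation}
\begin{gathered}
\int_k\frac1{\bk^2\Delta_i}=\frac{\Lambda_i}\Delta,\qquad
\int_k\frac{\mathsf l-\sk}{\bk^2\Delta_3}
=\frac{\mathsf l\,\Lambda_3}\Delta-\frac{{\cal L}}{\bar{\mathsf l}},\qquad
\int_k\frac1{\bk^2(\spp_2-\sk)\Delta_2}
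=\frac{\Lambda_2}{\spp_2\Delta}-\frac{{\cal L}}{\spp_2\spp_3\bar{\mathsf l}},\\
\Lambda_2=-\frac1\ep+\ln\frac{\Delta^2}{\varrho\,\bp_3^2\,\mu^2},\qquad
\Lambda_3=-\frac1\ep+\ln\frac{\Delta^2}{\varrho\,\bp_2^2\,\mu^2},\qquad
{\cal L}=\ln\Big(1+\frac{|\tau|^2}\varrho\Big).
\end{gathered}
\end{equation}
Using $\tau=z+\spp_3/\spp_2$ in the term $S=\{2\}$, we obtain
\begin{equation}
\label{G3}
\cG^a=\big(\Lambda_2\T_2^a+\Lambda_3\T_3^a\big)\Sp^{(0)}
-{\cal N}'\,(\T_2^a+\T_3^a)\,{\cal C}\;
\frac{A\tau+B\bar\tau}{|\mathsf l|^2}\,{\cal L}+{\cal O}(\ep).
\end{equation}
The last term is not a real multiple of $\psi$. Unlike the two-parton result,
therefore, the violation is not a colour phase acting on the tree amplitude.

\section{Dependence on the non-collinear momenta at two loops}
\label{sec:two}

At two loops $\Sp$ also depends on the directions of the outgoing non-collinear
partons $j$. We consider one incoming non-collinear parton, choose $n$ along its
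momentum, and set $\bv_j=\bp_j/p_j^-$. Then $s_{j,\rm in}/s_{jP}\propto\bv_j^2$,
with a coefficient independent of $j$. The symbol $\doteq$ denotes equality up to
terms independent of the outgoing non-collinear momenta. For any $m$ the poles
are
\begin{equation}
\label{poles2}
\Sp^{(2)}\doteq\frac{\as^2}{2\pi}\sum_j f^{abc}\,\T_j^b\,\Tin^c
\left[\frac{\T_O^a\,\Sp^{(0)}}{2\ep^2}-\frac{\cG^a_{\rm fin}}\ep\right]
\ln\bv_j^2+{\cal O}(\ep^0).
\end{equation}
The double pole is that of Refs.~\cite{CdFR,proc}. The single pole requires the
finite one-loop term.

We derive Eq.~(\ref{poles2}) by the method of Ref.~\cite{CdFR}. In minimal
subtraction the IR poles of ${\cal M}$ through two loops are those of
$Z=\exp(I^{(1)}+I^{(2)})$~\cite{IR}, where
\begin{equation}
I^{(1)}=\frac{\as}{2\pi}\sum_{i<l}\T_i\cdot\T_l
\left[\frac1{\ep^2}+\frac1\ep\ln\frac{\mu^2}{-s_{il}-i0}\right]
+\text{(colour-diagonal terms)}
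\end{equation}
and $I^{(2)}$ has the same dipole form. Thus $\Sp=Z\,\Sp^{\rm fin}\bar Z^{-1}$,
where $\bar Z$ refers to $\overline{\cal M}$ and $\Sp^{\rm fin}$ is finite.

In the collinear limit $I^{(k)}=\bar I^{(k)}+I_C^{(k)}$. Here $\bar I^{(k)}$ is
the operator of the reduced amplitude with $\T_P$ replaced by $\T_C$, and
$I_C^{(k)}$ does not depend on the $p_j$. The operation
$X\mapsto[\bar I^{(k)},X]$ annihilates every strictly factorized matrix $X$.
Expanding to second order therefore gives
\begin{equation}
\Sp^{(2)}\doteq\Big[\bar I^{(1)},\ \Sp^{(1)\,\rm fin}
+\tfrac12I_C^{(1)}\Sp^{(0)}\Big]+\text{finite}.
\end{equation}
By Eqs.~(\ref{main}) and (\ref{split}), the part of the second argument that is
not strictly factorized is $i\as\Tin^a\hat\cG^a$, with
$\hat\cG^a=\cG^a_{\rm fin}-\T_O^a\Sp^{(0)}/(2\ep)$. Since $\hat\cG^a$ transforms
in the adjoint representation,
\begin{equation}
\big[\Tin\cdot\T_j,\ \Tin^a\hat\cG^a\big]
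=-\big[\T_P\cdot\T_j,\ \Tin^a\hat\cG^a\big]
=-if^{abc}\,\hat\cG^a\,\T_j^b\,\Tin^c .
\end{equation}
Dipoles between two outgoing non-collinear partons commute with it. The two
logarithms combine into $\ln(s_{jP}/s_{j,\rm in})\doteq-\ln\bv_j^2$, and
Eq.~(\ref{poles2}) follows.

The finite terms need an input that we have not proved. For $m=2$, all two-loop
dependence on the $p_j$ comes from one region, in which a Glauber gluon joins a
tree-level collinear subgraph to a one-loop soft
subgraph~\cite{Barcaro,Chen,BHNS2}. \emph{In the rest of this section we assume
that no further region contributes to this dependence for $m>2$.}

The collinear subgraph is then $\cI^a(\bk)$, by Eq.~(\ref{pole}). The soft
subgraph is a vacuum matrix element and does not depend on $m$. After its
transverse integration, Eq.~(22) of Ref.~\cite{Barcaro} is proportional to
$(c_\Gamma/\ep)f^{abc}\T_j^b\Tin^c$ times
\begin{equation}
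\int_0^\infty\frac{d\ell}{\ell^{1-\eta}}
\left[\frac{\mu^2}{(\bk+\ell\,\bv_j)^2}\right]^\ep
\doteq\left(\frac{\mu^2}{\bk^2}\right)^{\!\ep}
\left[-\ln|\bv_j|+\ep\Big(\phi^2-\frac{\pi^2}3\Big)+{\cal O}(\ep^2)\right].
\end{equation}
Here $\eta\to0$ is a rapidity regulator and $\phi$ is the angle between $\bk$ and
$\bv_j$, with $|\phi|\le\pi$. We rescaled $\ell=t|\bk|/|\bv_j|$ and used
$\int_0^1(dt/t)\ln(1+2t\cos\phi+t^2)=\pi^2/6-\phi^2/2$. The angular average of
the $\phi$-dependent terms is independent of $\bv_j$. Once it is removed, these
terms produce no pole at $\bk=0$. Fixing the overall constant from the double
pole in Eq.~(\ref{poles2}), we get
\begin{equation}
\label{full2}
\Sp^{(2)}\doteq\frac{\as^2}\pi\sum_jf^{abc}\T_j^b\Tin^c
\left\{-\frac{c_\Gamma}\ep\ln|\bv_j|
\int_k\frac{\cI^a}{\bk^2}\Big(\frac{\mu^2}{\bk^2}\Big)^{\!\ep}
+\int\frac{d^2\bk}{\pi\bk^2}\,\cI^a\Big(\phi^2-\frac{\pi^2}3\Big)\right\}
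+{\cal O}(\ep),
\end{equation}
where the angular integration in the last term is done first.

For equal-helicity gluons we insert Eq.~(\ref{mhvI}) and expand in Fourier
series. The last integral becomes
\begin{equation}
\label{az}
8i\sum_S{\cal R}_S^a\sum_{\nu\ge1}(-1)^{\nu+1}\frac{\sin\nu\phi_S}{\nu^3}
=\frac{2i}3\sum_S{\cal R}_S^a\,\phi_S\,(\pi^2-\phi_S^2),
\end{equation}
where $\phi_S\in[-\pi,\pi]$ is the azimuth of $\bp_S$ relative to $\bv_j$.

Two checks support the assumption. First, the $\bk$ integral that multiplies
$\ln|\bv_j|$ equals $\hat\cG^a+{\cal O}(\ep)$. So Eq.~(\ref{full2}) reproduces
the single pole of Eq.~(\ref{poles2}) for every $m$. Second, for $m=2$ the curly
bracket is
\begin{equation}
\frac12\,\T_2^a\,\Sp^{(0)}\left[\Big(\frac{\mu^2}{\bp_2^2}\Big)^{2\ep}
\Big(\frac1{\ep^2}-\frac{\pi^2}6\Big)\ln|\bv_j|
\pm\frac{4i}3\,\phi_2\,(\pi^2-\phi_2^2)\right],
\end{equation}
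with a sign set by the helicities. This is the dependence found in
Refs.~\cite{Henn,BFY}.

\section{Squared amplitudes and cross-sections}
\label{sec:sq}

Let $\mathbf P=\Sp^\dagger\Sp$, summed over the colours and helicities of the
collinear partons. It is a matrix in the colour and helicity of the parent, and
$|{\cal M}|^2\simeq\langle\overline{\cal M}|\mathbf P|\overline{\cal M}\rangle$.
For any $m$ and any flavours, its one-loop term has the form
\begin{equation}
\label{Pfv}
\mathbf P^{(1)}=\mathbf P^{(1)}_{\rm DIS}
+\as\,h\sum_t\Tin^a\,t^a\,{\cal A}_t+{\cal O}(\ep).
\end{equation}
Here $h={\rm diag}(1,-1)$ is the helicity operator of the parent. The colour
matrices are $t^a=\T_P^a$ and, for a gluon parent, also $(t^a)_{bc}=d^{abc}$. The
functions ${\cal A}_t$ are real and finite. They are odd under the reflection
$\spp_i\to\bar\spp_i$ of all collinear transverse momenta.

To see this, note first that the pole of $\cG^a$ cancels, because
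$\Sp^{(0)\dagger}\T_O^a\Sp^{(0)}$ is Hermitian. By colour invariance we may write
$\Sp^{(0)\dagger}\cG^a_{\rm fin}=\sum_tt^aX_t$, with $X_t$ a matrix in helicity.
Equation~(\ref{main}) then gives
\begin{equation}
\mathbf P^{(1)}-\mathbf P^{(1)}_{\rm DIS}
=i\as\sum_t\Tin^at^a\,(X_t-X_t^\dagger).
\end{equation}

Up to a common phase, the light-front vertices are polynomials in the $\spp_i$
and $\bar\spp_i$ with real coefficients. The colour factors of $X_t$ are real by
the Fierz identity. The denominators in Eq.~(\ref{den}) are real and have a fixed
sign. Complex conjugation of $X_t$ is therefore equivalent to the reflection.

By parity, the reflection is in turn equivalent to reversing all helicities, so
$(X_t)^*_{hh'}=(X_t)_{-h,-h'}$. The off-diagonal part of $X_t$, which is present
only for gluons, is thus Hermitian and drops out. The diagonal part gives
Eq.~(\ref{Pfv}) with ${\cal A}_t=-2\,{\rm Im}\,(X_t)_{++}$.

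The violation consequently cancels in three situations. The first is $m=2$, where
the reflection coincides with a rotation and so ${\cal A}_t=0$, as found in
Ref.~\cite{CdFR}. The second is any observable that is symmetric under the
reflection. The third is an unpolarized hard process in pure QCD. In a real
colour basis, reversing all helicities then conjugates the tree amplitude
$\overline{\cal M}^{(0)}$ up to a phase, while $\Tin^at^a$ is real and symmetric.
The two values of $h$ therefore cancel, as in the argument of Ref.~\cite{FSS}.

Hence unpolarized one-loop squared amplitudes in pure QCD factorize strictly for
every $m$, finite terms included. For $m=3$ this excludes the triple-collinear
limit as a source of the third-order violation discussed in Ref.~\cite{BFY}. It
does not address double-unresolved limits with a wide-angle soft
gluon~\cite{CDR}.

The functions ${\cal A}_t$ do not vanish in general. In Eq.~(\ref{G3}) the terms
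with $\Lambda_2$ and $\Lambda_3$ cancel in $\mathbf P^{(1)}$, but the last term
does not. In the colour state ${\cal C}$ one has
$\langle\T_1\cdot\T_2\rangle=1/(2N_c)$,
$\langle\T_1\cdot\T_3\rangle=(2-N_c^2)/(2N_c)$ and
$\langle\T_2\cdot\T_3\rangle=-1/N_c$. It follows that
\begin{equation}
{\cal C}^\dagger(\T_2^a+\T_3^a)\,{\cal C}
=\frac{N_c^2-3}{N_c^2-1}\;\T_P^a\;{\cal C}^\dagger{\cal C}.
\end{equation}
The kinematic factor is
\begin{equation}
{\rm Im}\,\big[\bar\psi\,(A\tau+B\bar\tau)\big]
=-\frac{2z(1-z)(A-B)\,{\rm Im}\,\tau}{\Delta}.
\end{equation}
Summing over the two helicities in Eq.~(\ref{AB}) gives $\sum(A-B)=h(1+\xi)$. We
obtain
\begin{equation}
\label{asym}
\frac{\mathbf P^{(1)}-\mathbf P^{(1)}_{\rm DIS}}{\mathbf P^{(0)}}
=-4\as\,h\;\Tin\!\cdot\T_P\;\frac{N_c^2-3}{N_c^2-1}\;
\frac{z(1-z)(1+\xi)\,{\rm Im}\,\tau}{W}
\Big(1+\frac\varrho{|\tau|^2}\Big)\ln\Big(1+\frac{|\tau|^2}\varrho\Big),
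\end{equation}
where ${\rm Im}\,\tau=(\bp_2\times\bp_3)/\bp_2^2$ and
\begin{align}
W={}&(1+\xi^2)\big[z^2+(1-z)^2\big]|\tau|^2-4\xi z(1-z)\,{\rm Re}\,\tau^2
\nonumber\\
&-4z(1-z)(1-2z)(1+\xi)\,{\rm Re}\,\tau+8z^2(1-z)^2 .
\end{align}

In $W$-boson production the hard process selects one value of $h$, and
$\Tin\cdot\T_P=-C_F$. The right-hand side of Eq.~(\ref{asym}) is then non-zero
even with unpolarized beams. For example, at $N_c=3$, $z=\xi=1/2$ and $\tau=i$ it
equals $\frac{18}{13}\ln3\;h\,\as$.

Strict factorization of squared amplitudes can thus fail at one loop, whereas the
effects identified in Refs.~\cite{CdFR,proc,FSS} start at two or three loops. The
mechanism is the one behind the process dependence of single-spin
asymmetries~\cite{SSA}. Because the effect is odd under reflection, it does not
by itself conflict with the factorization of parton distributions.

\section{Summary}

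For initial-state radiation of any number of collinear partons, we have
determined the one-loop violation of strict factorization exactly in $\ep$. It is
built from tree-level splitting matrices and impact factors. Its finite part is a
sum of residues, which we have evaluated explicitly for any number of
equal-helicity gluons and for a three-parton channel with all helicities. The
result fixes the dependence of the two-loop poles on the outgoing non-collinear
momenta. In one-loop squared amplitudes the violation is a reflection-odd term
proportional to the helicity of the parent. It is absent in unpolarized pure QCD
and present from $m=3$ on.

The finite two-loop terms in Eqs.~(\ref{full2}) and (\ref{az}) are conditional on
the assumption stated in Section~\ref{sec:two}. We have not computed the strictly
factorized matrix $\Sp^{(1)}_{\rm DIS}$, or the two-loop terms that are
independent of the outgoing non-collinear momenta.

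\end{document}
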